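# Exact Finite-Time Energetics of a Stirling Engine with a Brownian Ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian ellipsoid held by a restoring force and a restoring torque can be the working substance of a microscopic Stirling engine. Its energetics has been studied numerically, and analytically only for weak anisotropy. Here we treat arbitrary anisotropy, torque and cycle time $\tau$. The mean work and translational heat are exactly those of an ensemble of spherical engines. These spheres have the mean mobility of the ellipsoid and follow the same loop with different timings, of mean duration $\tau$. Above an explicit cycle time, a single sphere reproduces the work and heat in strictly less time. The change of timing is essential: at equal timing, the ellipsoid can deliver work when the sphere cannot. Contrary to an earlier report, the quasi-static work does not depend on shape. Shape enters at order $1/\tau$, where we obtain the work, heat and work variance exactly, in terms of a continued fraction. At this order and at fixed mean mobility, anisotropy strictly increases both the lost work and its variance.

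## I. INTRODUCTION

A trapped colloid in a bath of changing temperature is among the simplest heat engines, and stochastic thermodynamics assigns work and heat to each of its trajectories [1]. Most such engines use spheres. An elongated particle moves more easily along its axis than across it, and this axis itself fluctuates. Can an engine profit from such a shape? We answer this question for an ellipsoid in a breathing harmonic trap.

The spherical engine was solved at maximum power in [2], and a colloidal Stirling cycle was realized in [3]. Constrained protocols are optimized in [4], and Stirling-like cycles in [5]. The loss caused by sudden temperature switches is discussed in [6]. The Brownian motion of an ellipsoid was measured in [7]. Its long-time drift is set by the mean mobility [8], and its entropy production is analyzed in [9]. A torque-free ellipsoid in a static trap is treated perturbatively in [10]. Relaxation in a static trap with a fluctuating diffusivity is studied by a transfer operator in [11], and as a random change of time in [12].

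The closest work is that of Dutta and Saha [13], who introduced the engine studied here and have since considered steady gyration of an ellipsoid [14]. They simulated the quasi-static cycle and found its efficiency to be bounded by that of a sphere, which they called the isotropic benchmark. For a weak coupling $\epsilon$ between the coordinates, they derived a work larger than the isotropic one by the factor $1/(1-\epsilon^2)$.

The present work removes the restrictions to weak coupling and slow driving. We prove an isotropic benchmark that holds at every cycle time. It extends the random-time picture from a scalar mobility in a static trap to a rotating mobility tensor in a driven trap. We also show that the factor $1/(1-\epsilon^2)$ is an artifact, and we compute the shape dependence that replaces it. All results are analytical.

Sections II and III define the model and the protocol, and Sec. IV treats the quasi-static limit. Section V compares the ellipsoid with spheres at finite cycle time. Section VI gives the explicit solution and its slow-driving form.

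## II. ELLIPSOID IN A BREATHING TRAP — THE MODEL

### A. Translational dynamics

We use the planar model of [13], with $k_B=1$. The center $\mathbf r$ moves in the potential $k(t)r^2/2$ according to

$$d\mathbf r=-k\,\boldsymbol\Gamma\mathbf r\,dt+\sqrt{2T\boldsymbol\Gamma}\,d\mathbf B,\qquad \boldsymbol\Gamma=\Gamma_\parallel\hat{\mathbf n}\hat{\mathbf n}^{\mathsf T}+\Gamma_\perp(I-\hat{\mathbf n}\hat{\mathbf n}^{\mathsf T}).\tag{1}$$

Here $\hat{\mathbf n}=(\cos\phi,\sin\phi)$, $\mathbf B$ is a Wiener process, and $\Gamma_\parallel\ge\Gamma_\perp>0$. We write $\bar\Gamma=(\Gamma_\parallel+\Gamma_\perp)/2$ and $\Delta\Gamma=\Gamma_\parallel-\Gamma_\perp$. Throughout, "the sphere" has mobility $\bar\Gamma$ and feels no torque.

### B. Orientational dynamics

The angle obeys

$$d\phi=-\lambda(\phi-\phi_0)\,dt+\sqrt{2D}\,dB_r,\qquad \lambda=\Gamma_rk_\phi,\quad D=\Gamma_rT,\tag{2}$$

with $B_r$ independent of $\mathbf B$. We take $\phi$ on the real line for $k_\phi>0$, and uniform on the circle for $k_\phi=0$. The generator of Eq. (2) is $\mathcal L=D\partial_\phi^2-\lambda(\phi-\phi_0)\partial_\phi$. All averages refer to the periodic state.

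### C. Covariance for a given orientational history

Given the path of $\phi$, Eq. (1) is linear. Hence $\mathbf r$ is a centered Gaussian, with a covariance $C$ that satisfies

$$\dot C=-k(\boldsymbol\Gamma C+C\boldsymbol\Gamma)+2T\boldsymbol\Gamma .\tag{3}$$

Let $\Phi=\Phi(t,s)$ solve $\partial_t\Phi=-k\boldsymbol\Gamma\Phi$ with $\Phi(s,s)=I$. Then $\|\Phi\|\le e^{-\Gamma_\perp\int_s^tk}$ and $\partial_s(\Phi\Phi^{\mathsf T})=2k(s)\Phi\boldsymbol\Gamma(s)\Phi^{\mathsf T}\ge0$. With $\theta=T/k$, the solution of Eq. (3) is

$$C(t)=\int_{-\infty}^t\theta(s)\,\partial_s(\Phi\Phi^{\mathsf T})\,ds=\theta(t)I-\int_{-\infty}^t\Phi\Phi^{\mathsf T}\,d\theta(s),\tag{4}$$

where $d\theta$ includes the jumps of $\theta$. The first form shows that the eigenvalues of $C$ lie between the extreme values $\theta_{\min}$ and $\theta_{\max}$ of $\theta$.

## III. THE STIRLING CYCLE — PROTOCOL AND RE-TIMING

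For $0\le t<\tau/2$, the temperature is $T_H$ and $k$ falls linearly from $k_{\max}$ to $k_{\min}$. For $\tau/2\le t<\tau$, the temperature is $T_C<T_H$ and $k$ returns linearly. We set

$$\Delta k=k_{\max}-k_{\min},\quad \kappa=\frac{k_{\max}}{k_{\min}},\quad \Delta T=T_H-T_C,\quad T_m=\frac{T_H+T_C}{2}.$$

For this protocol, $\theta_{\min}=T_C/k_{\max}$ and $\theta_{\max}=T_H/k_{\min}$.

The same loop in the $(k,T)$ plane can be followed at other speeds. Given a positive $\tau$-periodic function $\gamma(t)$, let the sphere spend a time $\gamma\,dt/\bar\Gamma$ wherever the original protocol spends $dt$. We call this a *re-timed sphere*. In terms of the original variable $t$, its variance per coordinate and its cycle time are given by

$$\dot\sigma_\gamma=2\gamma\,(T-k\sigma_\gamma),\qquad \tau_\gamma=\frac1{\bar\Gamma}\oint\gamma\,dt .\tag{5}$$

## IV. STOCHASTIC THERMODYNAMICS AND QUASI-STATIC LIMIT

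### A. Work

The work done on the particle in one cycle is $W=\frac12\oint\dot k\,r^2dt$, and it is negative for an engine. With $\sigma=\frac12\langle r^2\rangle=\frac12\langle\operatorname{tr}C\rangle$, its mean is $\langle W\rangle=\oint\sigma\,dk$. The isotropic quasi-static value is $W_{\rm qs}=\oint\theta\,dk=-\Delta T\ln\kappa$.

Equation (4) gives

$$\|C(t)-\theta(t)I\|\le\int_{-\infty}^t e^{-2\Gamma_\perp k_{\min}(t-s)}|d\theta(s)|.\tag{6}$$

The total variation of $\theta$ over a cycle is $2(\theta_{\max}-\theta_{\min})$, and $|\dot k|=2\Delta k/\tau$. So for every orientational history,

$$\big|\langle W|\phi\rangle-W_{\rm qs}\big|\le\frac{2\Delta k}{\tau}\,\frac{\theta_{\max}-\theta_{\min}}{\Gamma_\perp k_{\min}} .\tag{7}$$

The quasi-static work is therefore independent of shape, as expected from the Boltzmann distribution. The parameters of [13] are $k_{\max}=T_H=2$, $k_{\min}=T_C=\Gamma_\perp=1$ and $\tau=500$. For these, Eq. (7) confines $\langle W\rangle$ to within $0.006$ of $-\ln2$, whatever $\Delta\Gamma$ and $k_\phi$ are. Moreover, $\phi_0$ can be removed from Eqs. (1) and (2) by rotating the frame, so the work cannot depend on it at any $\tau$.

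The factor $1/(1-\epsilon^2)$ in [13] arises as follows. Averaging over $\phi$ leaves an off-diagonal element $\epsilon$ in the mobility, but the two noises are then taken to be uncorrelated. Equation (1) requires them to have the cross-correlation $\epsilon$. Once it is restored, the relaxation rates and the noise strengths of the normal modes carry the same factors $1\pm\epsilon$, which cancel. The numerical dependence on $\phi_0$ reported there is likewise incompatible with Eqs. (1) and (2).

### B. Heat and efficiency

The mean heat taken from the hot bath is $Q_T+Q_R$, with

$$Q_T=\int_0^{\tau/2}k\,d\sigma,\qquad Q_R=\frac{\Delta T}{2}\tanh\frac{\lambda\tau}{2}.\tag{8}$$

To obtain $Q_R$, note that the angular energy $\frac12k_\phi\langle(\phi-\phi_0)^2\rangle$ relaxes towards $T/2$ at the rate $2\lambda$. Its periodic swing is $Q_R$. This heat does no work and is a pure leak.

For any $k_\phi>0$, the quasi-static efficiency is thus $\eta_C\ln\kappa/(\frac32\eta_C+\ln\kappa)$, where $\eta_C=\Delta T/T_H$. For the sphere, $\frac32$ is replaced by $1$. The quasi-static benchmark is thus entirely due to the leak. We now show that a benchmark holds at finite time even when the leak is left out.

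## V. RESULTS — ARBITRARY ANISOTROPY AT FINITE CYCLE TIME

Results 1 and 2 do not use Eq. (2). They hold for any continuous orientational process that is independent of $\mathbf B$ and has $\tau$-periodic statistics. This includes anharmonic, time-dependent and active torques.

### A. The ellipsoid as an ensemble of spheres

**Result 1.** *For every $\tau$, there is a family of re-timed spheres, labeled by $p\in(0,1)$, with $\Gamma_\perp\le\gamma_p(t)\le\Gamma_\parallel$ and $\int_0^1\gamma_p(t)\,dp=\bar\Gamma$, whose periodic variances satisfy $\sigma(t)=\int_0^1\sigma_p(t)\,dp$. Their works, heats and cycle times therefore obey*

$$\langle W\rangle=\int_0^1W_p\,dp,\qquad Q_T=\int_0^1Q_p\,dp,\qquad \tau=\int_0^1\tau_p\,dp.\tag{9}$$

*Derivation.* We take the $\sigma_p$ to be the quantiles of the spectrum of $C$. Quantiles are a standard tool for continuity equations on a line [15]. Define two $\tau$-periodic measures on $[\theta_{\min},\theta_{\max}]$ by

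$$\int F\,d\mu_t=\tfrac12\langle\operatorname{tr}F(C)\rangle,\qquad \int F\,d\nu_t=\tfrac12\langle\operatorname{tr}\boldsymbol\Gamma F(C)\rangle .$$

For $F\ge0$, the matrix $F(C)$ is positive semidefinite, so $\Gamma_\perp\mu_t\le\nu_t\le\Gamma_\parallel\mu_t$. Hence $d\nu_t=g(t,c)\,d\mu_t(c)$, with $g$ periodic in $t$ and $\Gamma_\perp\le g\le\Gamma_\parallel$. Taking $F=1$ gives $\int g\,d\mu_t=\bar\Gamma$.

For a polynomial $F$, we have $\frac{d}{dt}\operatorname{tr}F(C)=\operatorname{tr}F'(C)\dot C$. Since $F'(C)$ commutes with $C$, Eq. (3) and the cyclic property of the trace give

$$\frac{d}{dt}\int F\,d\mu_t=\int F'(c)\,2g(t,c)\,(T-kc)\,d\mu_t(c).\tag{10}$$

Let $\sigma_p(t)$ be the $p$-quantile of $\mu_t$. It is periodic, and $\int F\,d\mu_t=\int_0^1F(\sigma_p)\,dp$.

By Eq. (3), $\|\dot C\|$ has a deterministic bound. By Weyl's inequality, the ordered eigenvalues of $C$ are Lipschitz in $t$ with that constant, and hence so are the quantiles. For almost every $t$, then, $\dot\sigma_p$ exists for almost every $p$, and Eq. (10) becomes

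$$\int_0^1F'(\sigma_p)\big[\dot\sigma_p-2g(t,\sigma_p)(T-k\sigma_p)\big]dp=0 .$$

Suppose $\sigma_p(t)=\sigma_{p'}(t)$ with $p<p'$. The nonnegative function $\sigma_{p'}-\sigma_p$ then has a minimum at $t$, so the two derivatives agree. The bracket is therefore a bounded function of $\sigma_p(t)$ alone. Being orthogonal to all polynomials, it vanishes almost everywhere.

This is Eq. (5) with $\gamma_p(t)=g(t,\sigma_p(t))$, and $\int_0^1\gamma_p\,dp=\int g\,d\mu_t=\bar\Gamma$. Taking $F(c)=c$ gives $\sigma=\int_0^1\sigma_p\,dp$. Work and heat are linear in the variance and do not depend on how the loop is parametrized, which gives Eq. (9). ∎

The derivation uses neither the dimension nor the linear ramps. It applies equally to a triaxial particle in three dimensions, with $\bar\Gamma=\operatorname{tr}\boldsymbol\Gamma/3$, and to any periodic protocol with $k$ and $T$ bounded above and away from zero.

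Equation (9) is the isotropic benchmark at finite time. Every linear inequality among work, heat and cycle time that holds for the re-timed spheres also holds for the ellipsoid. In particular, some member of the ensemble has at least the power of the ellipsoid. The ensemble as a whole has the same power and at least the same efficiency, because $Q_R\ge0$.

### B. A single sphere does strictly better

**Result 2.** *Let $\Delta\Gamma>0$ and*

$$\tau\ge\tau_0\equiv\frac{1}{\Gamma_\perp k_{\min}}\left[1+(\kappa-1)\frac{T_H+T_C}{T_H-T_C}\right].\tag{11}$$

*Then one re-timed sphere has exactly the work $\langle W\rangle$ and the heat $Q_T$ of the ellipsoid, with a cycle time $\tau_*<\tau$. Also, $\langle W\rangle>W_{\rm qs}$.*

For the parameters quoted after Eq. (7), $\tau_0=4$.

*Derivation.* We first locate the energies $E_p=k\sigma_p$, and then show that the cycle time is a convex functional of them.

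(i) By Eq. (5), $\dot E_p=(\dot k/k)E_p+2\gamma_pk(T-E_p)$. Put

$$v=\Gamma_\perp k_{\min}\Delta T-\frac{2\Delta k\,T_m}{\tau k_{\min}} .$$

Condition (11) is equivalent to $v\tau\ge\Delta T$. On the hot stroke, $\dot E_p\ge v$ whenever $E_p\le T_m$. Since $E_p(0)\ge k_{\max}\theta_{\min}=T_C$, the energy reaches $T_m$ within a time $\Delta T/2v\le\tau/2$, and it cannot fall below $T_m$ again during the stroke.

On the cold stroke, whenever $E_p\ge T_m$,

$$\dot E_p\le\frac{2\Delta k}{\tau k_{\min}}E_p-2\Gamma_\perp k_{\min}(E_p-T_C)\le-v .$$

Indeed, the middle expression equals $-v$ at $E_p=T_m$, and its slope is negative because $v>0$ and $\Delta T<2T_m$. Since $E_p(\tau/2)\le k_{\min}\theta_{\max}=T_H$, the same argument applies. Thus

$$E_p(0)\le T_m\le E_p(\tau/2).\tag{12}$$

The lag $e=\theta-\sigma_p$ obeys $\dot e=\dot\theta-2\gamma_pke$. On the hot stroke, it starts positive and $\dot\theta>0$, so it stays positive. On the cold stroke it stays negative. Hence

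$$E_p<T_H\ \text{on the hot stroke},\qquad E_p>T_C\ \text{on the cold stroke}.\tag{13}$$

This already gives $\langle W\rangle-W_{\rm qs}=\oint(\sigma-\theta)\,dk>0$.

(ii) By Eq. (13), $T-k\sigma$ never vanishes. We may therefore define

$$\gamma_*=\frac{\dot\sigma}{2(T-k\sigma)}=\frac{\int_0^1\gamma_p(T-E_p)\,dp}{\int_0^1(T-E_p)\,dp}\in[\Gamma_\perp,\Gamma_\parallel].\tag{14}$$

The sphere re-timed by $\gamma_*$ has the variance $\sigma$ itself. It has the same work and heat as the ellipsoid.

(iii) Consider any re-timed sphere whose energy $E=k\sigma_\gamma$ obeys Eqs. (12) and (13). Within a stroke, direct differentiation gives

$$2\gamma=\frac{\dot\sigma_\gamma}{T-E}=-\frac{d}{dt}\frac{\ln|T-E|}{k}-\frac{\dot k}{k^2}\psi_T(E),\qquad \psi_T(E)=\ln|T-E|+\frac{E}{T-E}.$$

Integrating over both strokes, we obtain

$$2\bar\Gamma\tau_\gamma=\frac{\ell(E(\tau/2))}{k_{\min}}-\frac{\ell(E(0))}{k_{\max}}-\oint\frac{\dot k}{k^2}\psi_T(E)\,dt,\qquad \ell(E)=\ln\frac{E-T_C}{T_H-E}.\tag{15}$$

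Now $\psi_T''=(T+E)/(T-E)^3$ has the sign of $-\dot k$ on both strokes, so the last term is strictly convex in $E$. Also, $\ell''=(T_H-E)^{-2}-(E-T_C)^{-2}$ has the sign of $E-T_m$. By Eq. (12), both boundary terms are convex.

Conditions (12) and (13) define a convex set, and $k\sigma=\int_0^1E_p\,dp$. Jensen's inequality gives $\tau_*\le\int_0^1\tau_p\,dp=\tau$.

Equality would make $E_p$ independent of $p$, so that $C=\sigma I$ almost surely. Equation (3) would then read $\dot\sigma I=2(T-k\sigma)\boldsymbol\Gamma$. As $T\ne k\sigma$, this is impossible for $\Delta\Gamma>0$. ∎

Whenever the ellipsoid works as an engine with $\tau\ge\tau_0$, this sphere has strictly greater power and no smaller efficiency.

### C. Equal timing — the benchmark can fail

We return to Eq. (2), and write $\bar k=(k_{\max}+k_{\min})/2$ and $\varepsilon=\Delta k/2\bar k$.

**Result 3.** *Let $\tau=4\beta\varepsilon T_m/(\bar k\bar\Gamma\Delta T)$, and let $\varepsilon\to0$ with $\beta$, $\bar k$ and all other parameters fixed. Then*

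$$\langle W\rangle=\frac23\bar k\bar\Gamma T_m\varepsilon^2\tau\left[1-\beta\left(1+\frac{\Delta\Gamma^2}{4\bar\Gamma^2}\right)+O(\sqrt\varepsilon)\right].\tag{16}$$

*So for $(1+\Delta\Gamma^2/4\bar\Gamma^2)^{-1}<\beta<1$ and small $\varepsilon$, the ellipsoid delivers work, while the sphere under the identical protocol consumes it.*

*Derivation.* Write $k=\bar k(1+\varepsilon f)$, where $f$ runs linearly from $1$ to $-1$ and back. Define

$$Y=C-\frac{T_m}{\bar k}I,\qquad M=\langle\operatorname{tr}\boldsymbol\Gamma Y\rangle,\qquad \rho=T-T_m-\varepsilon T_mf .$$

Equation (3) and Itô's formula give

$$\begin{aligned}\dot\sigma&=\rho\operatorname{tr}\boldsymbol\Gamma-kM,\\ \dot M&=2\rho\operatorname{tr}\boldsymbol\Gamma^2+\langle\operatorname{tr}(\mathcal L\boldsymbol\Gamma-2k\boldsymbol\Gamma^2)Y\rangle,\\ \tfrac{d}{dt}\langle\operatorname{tr}Y^2\rangle&=4\rho M-4k\langle\operatorname{tr}\boldsymbol\Gamma Y^2\rangle.\end{aligned}$$

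The matrix $Y$ is bounded. The matrix $\mathcal L\boldsymbol\Gamma$ is bounded in mean square, because $k_\phi\langle(\phi-\phi_0)^2\rangle\le T_H$. All three derivatives are therefore $O(1)$.

Since $\oint\rho\,dt=0$, integrating the last equation over a period gives

$$\Gamma_\perp k_{\min}\oint\langle\operatorname{tr}Y^2\rangle\,dt\le\oint\rho\,[M-M(0)]\,dt=O(\tau^2).$$

Thus $\langle\operatorname{tr}Y^2\rangle=O(\tau)$ at all times. It follows that $M=O(\sqrt\tau)$ and $\dot M=2\rho\operatorname{tr}\boldsymbol\Gamma^2+O(\sqrt\tau)$.

Let $f_1(t)=\int_0^tf$. Elementary integration gives $\oint f\rho\,dt=-\varepsilon T_m\tau/3$ and $\oint f_1\rho\,dt=\Delta T\tau^2/24$. We insert these in $\langle W\rangle=-\bar k\varepsilon\oint f\dot\sigma\,dt$ and use $\oint fM\,dt=-\oint f_1\dot M\,dt$:

$$\langle W\rangle=\frac{\bar k\varepsilon\tau}{3}\left[\varepsilon T_m\operatorname{tr}\boldsymbol\Gamma-\frac{\bar k\Delta T\,\tau}{4}\operatorname{tr}\boldsymbol\Gamma^2+O(\tau^{3/2}+\varepsilon\tau^{1/2})\right].$$

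With $\operatorname{tr}\boldsymbol\Gamma=2\bar\Gamma$ and $\operatorname{tr}\boldsymbol\Gamma^2=2\bar\Gamma^2+\Delta\Gamma^2/2$, this is Eq. (16). ∎

The re-timing in Result 1 therefore cannot be dropped.

## VI. EXPLICIT SOLUTION — SHAPE AND TORQUE DEPENDENCE

### A. Relaxation kernel at any cycle time

By Eq. (4),

$$\sigma(t)=\theta(t)-\int_{-\infty}^tG(t,s)\,d\theta(s),\qquad G=\tfrac12\langle\operatorname{tr}\Phi\Phi^{\mathsf T}\rangle.\tag{17}$$

For complex $b$, let $N(b)$ be the traceless symmetric matrix with first row $(\operatorname{Re}b,\operatorname{Im}b)$. Then

$$\boldsymbol\Gamma=\bar\Gamma I+\tfrac12\Delta\Gamma\,N(e^{2i\phi}),\qquad N(b)N(b')+N(b')N(b)=2\operatorname{Re}(\bar bb')\,I.$$

Writing $\Phi\Phi^{\mathsf T}=e^{-2\bar\Gamma\int_s^tk}[aI+N(b)]$, we find

$$\dot a=-k\Delta\Gamma\operatorname{Re}(be^{-2i\phi}),\qquad \dot b=-k\Delta\Gamma\,ae^{2i\phi},$$

with $a=1$ and $b=0$ at $t=s$. Iteration expresses $a$ through time-ordered products of the factors $\cos2[\phi(t_{2j})-\phi(t_{2j-1})]$. The increments of $\phi$ are centered Gaussians, so averaging gives

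$$G(t,s)=e^{-2\bar\Gamma\int_s^tk}\sum_{n\ge0}\frac{\Delta\Gamma^{2n}}{2^n}\sum_q\int_{s<t_1<\dots<t_{2n}<t}e^{-2V_q}\prod_{j=1}^{2n}k(t_j)\,dt_j .\tag{18}$$

Here $q$ runs over the $2^n$ choices $q_{2j}=-q_{2j-1}=\pm1$, and $V_q$ is the variance of $\sum_jq_j\phi(t_j)$.

Every term is positive, and the sum is bounded by $\cosh(\Delta\Gamma\int_s^tk)$. Equations (17) and (18) thus give the mean work and heat as convergent series for all parameters. They also show that

$$e^{-2\bar\Gamma\int_s^tk}\le G\le\tfrac12\left(e^{-2\Gamma_\parallel\int_s^tk}+e^{-2\Gamma_\perp\int_s^tk}\right).\tag{19}$$

The upper bound is the kernel of an ellipsoid of fixed orientation. The lower bound is approached for $k_\phi=0$ and $\Gamma_r\to\infty$, when $V_q\to\infty$. The ellipsoid then behaves as the sphere, so the benchmark of Sec. V A is tight.

### B. Work, heat and fluctuation in slow cycles

Let $R(k,T,T')=\int_0^\infty G(t,0)\,dt$, evaluated at constant $k$ and $T$, with $\phi(0)$ drawn from equilibrium at temperature $T'$. Write $R_H(k)=R(k,T_H,T_H)$ and $R_C(k)=R(k,T_C,T_C)$. With integrals over $[k_{\min},k_{\max}]$, define

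$$L_H=T_H\int\frac{R_H}{k^2}dk+\frac{\Delta T}{k_{\max}}R(k_{\max},T_H,T_C),\qquad L_C=T_C\int\frac{R_C}{k^2}dk+\frac{\Delta T}{k_{\min}}R(k_{\min},T_C,T_H).$$

**Result 4.** *As $\tau\to\infty$, up to terms $o(1/\tau)$,*

$$\langle W\rangle=-\Delta T\ln\kappa+\frac{2\Delta k}{\tau}(L_H+L_C),\tag{20}$$

$$Q_T=\Delta T+T_H\ln\kappa-\frac{2\Delta k}{\tau}\left[L_H+\frac{T_HR_H(k_{\min})}{k_{\min}}+\frac{T_CR_C(k_{\max})}{k_{\max}}\right],\tag{21}$$

$$\operatorname{Var}W=\frac{4\Delta k}{\tau}\int\frac{T_H^2R_H+T_C^2R_C}{k^2}\,dk.\tag{22}$$

*Moreover, $\tau_*/\tau$ tends to the cycle average of $\Gamma_{\rm eff}/\bar\Gamma$, where $\Gamma_{\rm eff}=1/[2kR(k,T,T)]$.*

The appearance of an integrated correlation function is familiar from slow-driving theory [16–18]. The terms with $T'\ne T$ come from the temperature switches, after which the orientation is out of equilibrium.

*Derivation.* Fix $s/\tau$ and let $\tau\to\infty$. In any window of fixed length after $s$, the stiffness tends to a constant, and the variances $V_q$ tend to those that define $R$. Inside a stroke $T'=T$, and at a switch $T'$ is the previous temperature.

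By Eq. (18), $G$ and $\partial_tG$ converge to their constant-parameter forms. Both are bounded by a constant times $e^{-2\Gamma_\perp k_{\min}(t-s)}$. Dominated convergence therefore applies in each step below.

The hot stroke contributes $(2\Delta k/\tau)\int_0^{\tau/2}dt\int_{-\infty}^tG\,d\theta(s)$ to $\langle W\rangle-W_{\rm qs}$. Times $s<0$ contribute $O(1/\tau)$ to the double integral. The rest of $d\theta$ consists of the jump $\Delta T/k_{\max}$ and the density $T_H|dk|/k^2$, so the double integral tends to $L_H$. The cold stroke gives $L_C$ in the same way. This proves Eq. (20).

Inside a stroke and at its end, Eq. (17) gives $\theta-\sigma=\dot\theta R+o(1/\tau)$. Inserting this in $Q_T=[k\sigma]_0^{\tau/2}-\int_0^{\tau/2}\sigma\,dk$ gives Eq. (21).

Given $\phi$, Wick's theorem yields

$$\operatorname{Var}(W|\phi)=\iint_{0<s<t<\tau}\dot k(s)\dot k(t)\operatorname{tr}\big[\Phi\,C(s)^2\Phi^{\mathsf T}\big]\,ds\,dt .$$

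By Eq. (6), $C(s)\to\theta(s)I$ inside a stroke. The mean of this expression is therefore $2\oint\dot k^2\theta^2R\,ds+o(1/\tau)$. The variance of $\langle W|\phi\rangle$ is $O(\tau^{-2})$ by Eq. (7). This proves Eq. (22).

Finally, inside a stroke, $\dot\sigma=-\int\partial_tG\,d\theta(s)=\dot\theta+o(1/\tau)$. The bounded function $\gamma_*$ of Eq. (14) thus tends to $\Gamma_{\rm eff}$, and Eq. (5) gives the last statement. ∎

### C. Monotonicity in shape and torque

**Result 5.** *At fixed $\bar\Gamma$, the coefficients of $1/\tau$ in Eqs. (20) and (22) increase strictly with $\Delta\Gamma$. For $\Delta\Gamma>0$, the coefficient in Eq. (22) also increases strictly with $k_\phi$. So does the coefficient in Eq. (20), provided $T_H\le2T_C$.*

*Derivation.* We use the positivity of Eq. (18) term by term, as in proofs of Griffiths-type inequalities [19]. The variances $V_q$ do not depend on $\Delta\Gamma$, which proves the first statement.

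In the definition of $R$, the covariance of $\phi$ is $[Te^{-\lambda|t-s|}+(T'-T)e^{-\lambda(t+s)}]/k_\phi$. Using $\int_0^\infty\cos(\omega t)\,d\omega/(\omega^2+\lambda^2)=\pi e^{-\lambda|t|}/2\lambda$, we obtain

$$V_q=\frac{2\Gamma_r}{\pi}\int_0^\infty\frac{T'\big(\sum_jq_j\cos\omega t_j\big)^2+(2T-T')\big(\sum_jq_j\sin\omega t_j\big)^2}{\omega^2+\Gamma_r^2k_\phi^2}\,d\omega .$$

For $T'\le2T$ and $n\ge1$, this decreases strictly with $k_\phi$, so $R$ increases strictly. The only term of Eqs. (20) and (22) in which $T'\le2T$ can fail is $R(k_{\min},T_C,T_H)$. ∎

### D. Closed form of the relaxation time

Put $z=2k\bar\Gamma$ and $h=k\Delta\Gamma<z$. Let

$$d_n=z+4D+n\lambda-\frac{1+(-1)^n}{2}\,\frac{h^2}{z+n\lambda},\qquad K_n=d_n-\frac{4\lambda D(n+1)}{K_{n+1}},\tag{23}$$

where the second relation defines $K_n$ as an infinite continued fraction.

**Result 6.** *The continued fractions converge to positive values, and*

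$$R(k,T,T')=\frac1z+\frac{h^2}{z}\sum_{m\ge0}\frac{(2m-1)!!\,\big[4\lambda\Gamma_r(T-T')\big]^m}{(z+2m\lambda)\,K_0K_1\cdots K_{2m}} .\tag{24}$$

*For $T'=T$, only $m=0$ remains, and*

$$\Gamma_{\rm eff}=\bar\Gamma-\cfrac{k\,\Delta\Gamma^2/2}{z+4D-\cfrac{4\lambda D}{d_1-\cfrac{8\lambda D}{d_2-\cfrac{12\lambda D}{d_3-\cdots}}}} .\tag{25}$$

*Derivation.* We use the Hermite expansion method [20], and set $\phi_0=0$. The bounded matrix function $\mathcal A(\phi)=\int_0^\infty\langle\Phi^{\mathsf T}\Phi\,|\,\phi(0)=\phi\rangle\,dt$ satisfies the backward equation

$$k(\boldsymbol\Gamma\mathcal A+\mathcal A\boldsymbol\Gamma)-\mathcal L\mathcal A=I .$$

Write $\mathcal A=AI-N(e^{2i\phi}w)$. Then $R$ is the average of $A$ over the initial angle, and

$$(z-\mathcal L)A-h\operatorname{Re}w=1,\qquad (z-\tilde{\mathcal L})w=hA,\qquad \tilde{\mathcal L}=e^{-2i\phi}\mathcal Le^{2i\phi}.\tag{26}$$

For $\lambda=0$, $A$ and $w$ are constants and $\tilde{\mathcal L}w=-4Dw$, which gives Eq. (24) at once.

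For $\lambda>0$, let $H_n$ be the orthonormal Hermite polynomials of the equilibrium distribution at $T$, with ladder operators $\hat a$ and $\hat a^\dagger$. Then

$$\mathcal L=-\lambda\hat a^\dagger\hat a,\qquad \tilde{\mathcal L}=\mathcal L-4D+2i\sqrt{\lambda D}\,(\hat a-\hat a^\dagger).$$

Reflection symmetry gives $A(-\phi)=A(\phi)$ and $w(-\phi)=\overline{w(\phi)}$. We may therefore write $w=\sum_n(-i)^nu_nH_n$ with real $u_n$. The first of Eqs. (26) gives

$$A=\frac1z+h\sum_{m\ge0}\frac{(-1)^mu_{2m}}{z+2m\lambda}H_{2m}.\tag{27}$$

The second then becomes

$$d_nu_n-2\sqrt{\lambda D}\,\big(\sqrt{n+1}\,u_{n+1}+\sqrt n\,u_{n-1}\big)=\frac hz\,\delta_{n0}.$$

This tridiagonal matrix is self-adjoint, since its off-diagonal part grows only as $\sqrt n$. It is bounded below by $z-h^2/z>0$, because $-\tilde{\mathcal L}$ is unitarily equivalent to $-\mathcal L\ge0$. The square-summable solution is thus unique, and it is the limit of the solutions of the finite truncations.

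The same holds for the submatrix with indices $\ge n$. Its Schur complement on the index $n$ is $K_n$, which is therefore positive and is the limit of the truncated fractions. Diagonal dominance gives $K_n=n\lambda+O(\sqrt n)$. Elimination gives $u_0=h/(zK_0)$ and $u_n=2\sqrt{\lambda Dn}\,u_{n-1}/K_n$, so

$$u_n=\frac hz\,\frac{(4\lambda D)^{n/2}\sqrt{n!}}{K_0\cdots K_n}.$$

The equilibrium average of $H_{2m}$ at temperature $T'$ is $(2m-1)!!\,(T'/T-1)^m/\sqrt{(2m)!}$. Averaging Eq. (27) term by term gives Eq. (24). This step is justified because $|u_n|$ is at most a geometric factor times $1/\sqrt{n!}$. In the standardized angle $\xi$, one has $|H_n|\le e^{\sqrt n|\xi|}$, whose Gaussian average grows only geometrically in $n$.

For $T'=T$, we get $1/R=z-h^2/(K_0+h^2/z)$, which is Eq. (25). ∎

For $\Delta\Gamma>0$, the derivation of Result 5 shows that $\Gamma_{\rm eff}$ decreases strictly as the torque stiffens. Its limiting values are

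$$\Gamma_{\rm eff}\big|_{k_\phi=0}=\bar\Gamma-\frac{k\,\Delta\Gamma^2}{4(k\bar\Gamma+2\Gamma_rT)},\qquad \Gamma_{\rm eff}\big|_{k_\phi\to\infty}=\frac{2\Gamma_\parallel\Gamma_\perp}{\Gamma_\parallel+\Gamma_\perp}.$$

For a strongly pinned ellipsoid in a slow cycle, the sphere of Result 2 therefore needs only the fraction $1-\Delta\Gamma^2/4\bar\Gamma^2$ of the time.

## VII. CONCLUDING REMARKS AND OUTLOOK

We have determined how shape enters the Stirling engine of a Brownian ellipsoid, at arbitrary anisotropy and torque. In its mean energetics, the ellipsoid is an ensemble of re-timed spheres together with an orientational heat leak. Above the cycle time $\tau_0$, one sphere delivers the same work from the same translational heat in less time. Under a fixed fast protocol, however, anisotropy can keep the engine running after the sphere has stalled. In slow cycles, the effect of shape is of order $1/\tau$ and is given by Eqs. (20)–(25).

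These comparisons are made at equal mean mobility, in the overdamped limit, and for mobilities that do not depend on temperature. We have not settled whether the lost work remains monotonic in $k_\phi$ for $T_H>2T_C$. The ensemble representation also relies on an isotropic harmonic trap and on an orientation that does not respond to position. An advantage of shape that survives re-timing must be sought outside these assumptions, for example in anisotropic traps or in particles with hydrodynamic coupling between translation and rotation.
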